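# Flips along the canonical class and exceptional collections on moduli spaces of sheaves on rational surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $X$ be a smooth complex rational surface and let $L$ be an ample class with $K_X\cdot L<0$. This inequality is automatic when $-K_X$ is effective. Given a line bundle $\Delta$ and an integer $c$, let $\mathfrak M_L(\Delta,c)$ be the Gieseker moduli space of rank two sheaves with determinant $\Delta$ and second Chern class $c$. It is smooth and projective when all semistable sheaves are stable.

A class $\zeta$ with $\zeta\equiv\Delta \pmod 2$ and $\Delta^2-4c\le\zeta^2<0$ defines a *wall* $\zeta^\perp$, and the moduli space changes only when $L$ crosses a wall. Friedman and Qin [9], and Ellingsrud and Göttsche [7], showed that the change is a sequence of flips. The centers of the flips are projective bundles over products of Hilbert schemes of points.

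These flips were introduced to compute Donaldson invariants. One would like them to describe the moduli space itself in terms of the Hilbert schemes. For an additive invariant, it suffices to add up the contributions of the walls, with signs, along any path to a chamber where the answer is known. Göttsche [10] and Yoshioka [24] computed Hodge and Betti numbers in this way. For the derived category this method fails, because a semiorthogonal summand cannot be subtracted.

Several things are known about the derived category.

- In rank one, $\operatorname{Hilb}^nX$ has a full exceptional collection. This is due to Krug and Sosna [19], building on [5, 11].
- In higher rank, the work of Ellingsrud and Strømme [8] and of Beauville [3] on the class of the diagonal shows that, for example on $\mathbb P^2$, cohomology gives no obstruction to such a collection.
- Ballard [1] turned the flips at one wall in rank two into a semiorthogonal decomposition.
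- Koseki [18] did the same for the blowup of the surface at a point, using results of Nakajima and Yoshioka [20] and of Toda [22].

These facts point to the following statement.

**Conjecture.** *Let $X$ be rational and let $K_X\cdot L<0$. A moduli space of $L$-semistable torsion free sheaves on $X$ has a full exceptional collection whenever all of its points are stable.*

We prove this conjecture for a large class of rank two moduli spaces, with no restriction on $c$ or on the Picard number of $X$. A *ruling* of $X$ is a morphism to a smooth curve whose general fiber is $\mathbb P^1$. Let $f$ be the class of a fiber. We say that $L$ is *adapted* to the ruling if $2L+(L\cdot f)K_X$ is pseudoeffective. Our main result is the following (see Theorem 5.5 and Corollary 5.6).

**Theorem.** *Let $X$ be a rational surface, and let $L$ be an ample class lying on no wall, with $K_X\cdot L<0$. Suppose that $L$ is adapted to a ruling with $\Delta\cdot f$ odd. Then $\mathfrak M_L(\Delta,c)$ has a full exceptional collection.*

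*The same conclusion holds if $X$ is a del Pezzo surface, $\Delta\not\equiv0,K_X\pmod 2$, and $L$ lies in a chamber whose closure contains $-K_X$.*

To prove it, we move the polarization along the ray $L+tK_X$. Whenever the ray reaches the boundary of the ample cone, we contract an exceptional curve and continue on the smaller surface. Every wall and every contraction on this path removes summands from the derived category, so nothing has to be subtracted. The path ends on $\mathbb P^2$ or at the fiber class of a geometrically ruled surface (Theorem 5.3). Under the hypotheses of the theorem, the last moduli spaces are empty. The argument also applies to irrational ruled surfaces.

The surfaces on which the path can end in the rational case are toric. For toric surfaces we prove a weaker statement, with no condition on $\Delta$ or $L$ (see Theorem 6.3).

**Theorem.** *Let $\mathfrak M$ be a moduli space of rank two sheaves on a smooth projective toric surface, for example $\mathbb P^2$, and suppose that all of its points are stable. Then there is a finite cyclic subgroup $\Gamma$ of the torus such that $[\mathfrak M/\Gamma]$ has a full exceptional collection.*

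These results fall short of the conjecture. We cannot remove $\Gamma$ from the second theorem, so the conjecture is not settled here for $\mathbb P^2$, even in rank two. We prove nothing in rank three or more. There a wall can split a sheaf into several factors with multiplicities, and the Kronecker moduli spaces of [6] occur.

The paper is arranged as follows. Section 2 collects the results that we quote. Section 3 treats a wall and section 4 a contraction. In section 5 we follow the ray $L+tK_X$ and prove the first theorem. Section 6 deals with toric surfaces.

Sections 3 and 4 adapt the theorems of Ballard and Koseki to our hypotheses, and the methods there are theirs. Yamada [23] observed that changing the polarization toward the canonical class produces flips in the sense of Mori theory. Koseki [17] related the contraction of an exceptional curve to the minimal model program of the moduli space. The idea of building an exceptional collection along a minimal model program comes from Kawamata's work on toric varieties [14], and was developed for GIT quotients in [2].

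## Conventions and notations

We work over $\mathbb C$. All surfaces are smooth, projective and birationally ruled. Thus $\operatorname{NS}(X)=H^2(X;\mathbb Z)$ is a unimodular lattice. We call $\Delta$ *odd* if its class does not lie in $2\operatorname{NS}(X)$. Moduli spaces always have fixed determinant, and $\mu$-stability means slope stability.

A class $\zeta$ is *of type $(\Delta,c)$* if it satisfies the two conditions in the introduction. We then put
$$\ell_\zeta=(4c-\Delta^2+\zeta^2)/4 .$$
The walls of type $(\Delta,c)$ are locally finite in the positive cone, and the moduli space is constant on the ample classes of each chamber [9; 13, §4.C]. We may therefore write $\mathfrak M_L(\Delta,c)$ for a real ample class $L$ lying in a chamber.

We write $D(Y)$ for the bounded derived category of coherent sheaves on a smooth variety or quotient stack $Y$. We say that $Y$ *decomposes into* $Y_1,\dots,Y_n$ if $D(Y)$ has a semiorthogonal decomposition whose components are equivalent, in some order, to the $D(Y_i)$. Repetitions and empty varieties are allowed. This relation is transitive. A variety has a full exceptional collection exactly when it decomposes into points.

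## 2. Preliminaries.

**Lemma 2.1.** *Let $L$ be ample with $K_X\cdot L<0$.*

(i) *If $V$ and $V'$ are $\mu$-semistable torsion free sheaves of the same slope, then $\operatorname{Ext}^2(V,V')=0$.*

(ii) *Suppose that $\Delta$ is odd and that $L$ lies on no wall of type $(\Delta,c)$. Then every $\mu$-semistable sheaf with these invariants is $\mu$-stable. The space $\mathfrak M_L(\Delta,c)$ is smooth and projective, of pure dimension $4c-\Delta^2-3\chi(\mathcal O_X)$, and it carries a universal sheaf.*

*Proof.* The group in (i) is dual to $\operatorname{Hom}(V',V\otimes K_X)$, which vanishes by comparison of slopes.

For (ii), let $A\subset V$ be a saturated subsheaf of rank one and put $\zeta=2c_1(A)-\Delta$. Then $\zeta\neq0$, since $\Delta$ is odd. The number $\ell_\zeta$ is the sum of the colengths of $A$ and $V/A$ in their double duals, so it is nonnegative. If $\zeta\cdot L=0$, then $\zeta^2<0$ by the Hodge index theorem, and $L$ lies on a wall. This proves the first assertion. Smoothness and the dimension follow from (i). Finally, $\Delta\cdot D$ is odd for some divisor $D$, so a universal sheaf exists by [13, Theorem 4.6.5]. $\square$

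We shall use three results on derived categories. For the first, let a reductive group $G$ act on a smooth quasiprojective variety $R$. Let $\lambda$ be a one parameter subgroup, with centralizer $G_\lambda$ and associated parabolic subgroups $P_\pm$. Let $Z$ be a connected component of the fixed locus of $\lambda$, and put
$$Y_\pm=\{y\in R:\lim_{t\to0}\lambda(t)^{\pm1}y\in Z\}.$$
We call these data an *elementary wall* if both maps $G\times^{P_\pm}Y_\pm\to R$ are closed immersions. Denote the two images by $S$ and $S'$, in either order. Let $\eta(S)$ be the absolute value of the $\lambda$-weight of $\det N_{S/R}$ along $Z$, and define $\eta(S')$ in the same way.

**Theorem 2.2** (Ballard–Favero–Katzarkov [2, Theorem 3.5.2]; Halpern-Leistner [12]). *Given an elementary wall with $\eta(S)\ge\eta(S')$, the category $D([(R-S)/G])$ has a semiorthogonal decomposition. Its components are $D([(R-S')/G])$ and, for $\eta(S)-\eta(S')$ consecutive integers $w$, the part of $D([Z/G_\lambda])$ of $\lambda$-weight $w$.*

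In all our applications $[Z/G_\lambda]\cong Z_0\times B\mathbb G_m$, and $\lambda$ maps isomorphically onto the group $\mathbb G_m$. Each weight part is then $D(Z_0)$.

For a coherent sheaf $\mathcal G$ on $Y$, let $\operatorname{Quot}(\mathcal G,d)\to Y$ be the scheme of locally free quotients of $\mathcal G$ of rank $d$. The next result was conjectured by Jiang.

**Theorem 2.3** (Toda [22]). *Let $Y$ be smooth and quasiprojective. Let $\mathcal G$ be the cokernel of an injective map of vector bundles, let $r$ be its rank, and put $\mathcal H=\mathcal Ext^1(\mathcal G,\mathcal O_Y)$. Assume that the Quot schemes below are empty or of their expected dimensions. Then $\operatorname{Quot}(\mathcal G,d)$ decomposes into $\binom ri$ copies of $\operatorname{Quot}(\mathcal H,d-i)$, for $0\le i\le\min(d,r)$.*

The expected dimension of $\operatorname{Quot}(\mathcal G,d)$ is $\dim Y+d(r-d)$, and that of $\operatorname{Quot}(\mathcal H,e)$ is $\dim Y-e(r+e)$.

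**Theorem 2.4** (Orlov [21]; Krug–Sosna [19]). *If $X$ is rational, then $\operatorname{Hilb}^nX$ has a full exceptional collection for every $n$.*

Taking exterior products, we see that the same is true of $\operatorname{Hilb}^aX\times\operatorname{Hilb}^bX$.

## 3. Crossing a wall.

In this section $\Delta$ is odd. Let $L_0$ be an ample divisor with $K_X\cdot L_0<0$ which lies on exactly one wall $W$ of type $(\Delta,c)$. Let $\mathcal C_\pm$ be the two adjacent chambers, with moduli spaces $\mathfrak M_\pm$. Let $\zeta_1,\dots,\zeta_n$ be the classes of type $(\Delta,c)$ which define $W$ and are positive on $\mathcal C_+$. They are positive multiples of one another. Put $\ell_i=\ell_{\zeta_i}$.

For $0\le k\le\ell_i$, a *pair of type $(i,k)$* is a pair of sheaves
$$A=F\otimes I_{Z_1},\qquad B=\Delta\otimes F^{-1}\otimes I_{Z_2}.$$
Here $F$ is a line bundle with $2c_1(F)-\Delta=\zeta_i$ in $\operatorname{NS}(X)$, and $Z_1$ and $Z_2$ are subschemes of lengths $\ell_i-k$ and $k$. Such pairs have the fine moduli space
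$$H_{i,k}\cong\operatorname{Pic}^0X\times\operatorname{Hilb}^{\ell_i-k}X\times\operatorname{Hilb}^kX.$$

The torsion free sheaves with invariants $(\Delta,c)$ which are $\mu$-semistable for $L_0$ form a bounded family. Choose $m$ so that these sheaves, and all the sheaves $A$ and $B$ above, are $m$-regular. Let $R$ be the locally closed subscheme of the Quot scheme parametrizing surjections $\mathbb C^N\otimes\mathcal O_X(-m)\to V$, where $V$ belongs to this family and $\mathbb C^N\to H^0(V(m))$ is an isomorphism. By Lemma 2.1(i), $R$ is smooth. The group $G=PGL_N$ acts on it.

Let $\mathcal A_{i,k}\subset R$ be the set of $V$ admitting an exact sequence
$$0\to A\to V\to B\to0$$
with $(A,B)$ of type $(i,k)$. Let $\mathcal B_{i,k}$ be the set of $V$ admitting an exact sequence $0\to B\to V\to A\to0$ with $(A,B)$ of type $(i,k)$. The next lemma is essentially contained in [9, §§2–3].

**Lemma 3.1.**

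(i) *The sheaves which are stable for $\mathcal C_-$ are the points of $R$ lying in no $\mathcal B_{i,k}$. Those which are stable for $\mathcal C_+$ are the points lying in no $\mathcal A_{i,k}$.*

(ii) *A sheaf lies in at most one $\mathcal A_{i,k}$, and its subsheaf $A$ is then unique. The same holds for the $\mathcal B_{i,k}$. If $\mathcal A_{i,k}$ meets $\mathcal B_{j,k'}$, then $i=j$ and $k'\ge k$.*

(iii) *The sets $\bigcup_{k'\ge k}\mathcal A_{i,k'}$ and $\bigcup_{k'\le k}\mathcal B_{i,k'}$ are closed.*

*Proof.* (i) A sheaf which is stable for $\mathcal C_-$ is $\mu$-semistable for $L_0$ by continuity, and it cannot contain a sheaf $B$. Conversely, suppose that $V\in R$ is destabilized for an ample $L_-\in\mathcal C_-$ by a saturated subsheaf $B'$ of rank one. The class $\zeta=2c_1(B')-\Delta$ satisfies $\zeta\cdot L_0\le0\le\zeta\cdot L_-$. As in Lemma 2.1, it defines a wall meeting the segment from $L_-$ to $L_0$. Hence $\zeta=-\zeta_i$ for some $i$. The argument for $\mathcal C_+$ is the same.

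(ii) A nonzero map between torsion free sheaves of rank one and equal $L_0$-degree is injective and induces an isomorphism of double duals. Let $V$ be an extension $0\to A\to V\to B\to 0$ of type $(i,k)$, and let $(A',B')$ be a pair of type $(j,k')$. Then $\operatorname{Hom}(A',B)=\operatorname{Hom}(B',A)=0$. So a saturated subsheaf $A'\subset V$ is contained in $A$, and hence equals $A$. A subsheaf $B'\subset V$ injects into $B$, which gives $j=i$ and $k'\ge k$. The uniqueness statement for $\mathcal B_{i,k}$ is symmetric.

(iii) Consider the relative Quot scheme over $R$ of subsheaves having the Chern character of $A$, where $(A,B)$ is of type $(i,k)$. It is proper over $R$. By $\mu$-semistability, saturating such a subsheaf does not change its first Chern class. The saturation therefore exhibits $V$ as a point of $\mathcal A_{i,k'}$ with $k'\ge k$, and $k'=k$ exactly when the subsheaf was already saturated. Conversely, every point of $\mathcal A_{i,k'}$ with $k'\ge k$ has a subsheaf of this Chern character. So the first set is the image of a proper morphism. The second is treated in the same way. $\square$

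Let $R_{i,k}$ be the open subset of $R$ obtained by removing

- all $\mathcal A_{j,k'}$ with $j<i$, and all $\mathcal B_{j,k'}$ with $j>i$;
- all $\mathcal A_{i,k'}$ with $k'>k$, and all $\mathcal B_{i,k'}$ with $k'<k$.

By Lemma 3.1, $R_{i,k}$ contains $\mathcal A_{i,k}$ and $\mathcal B_{i,k}$ as closed subsets.

**Lemma 3.2.** *The sets $\mathcal A_{i,k}$ and $\mathcal B_{i,k}$ are the two strata of an elementary wall in $R_{i,k}$, with $[Z/G_\lambda]\cong H_{i,k}\times B\mathbb G_m$. Moreover*
$$\eta(\mathcal B_{i,k})-\eta(\mathcal A_{i,k})=\zeta_i\cdot K_X.$$

*Proof.* Write $\mathbb C^N=\mathbb C^a\oplus\mathbb C^b$, where $a=\chi(A(m))$ and $b=\chi(B(m))$. Let $\lambda$ act on the two summands with weights $1$ and $0$. Let $Z$ be the component of the fixed locus consisting of the sums $A\oplus B$ of type $(i,k)$ with $H^0(A(m))=\mathbb C^a$ and $H^0(B(m))=\mathbb C^b$. The sheaves $A$ and $B$ are simple and have universal families. Hence $[Z/G_\lambda]$ is the product of $H_{i,k}$ with the classifying stack of $(\mathbb G_m\times\mathbb G_m)/\mathbb G_m$, and $\lambda$ maps isomorphically onto this group.

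The limit of a quotient under $\lambda^{\pm1}$ is the graded sheaf associated with the filtration generated by one of the two summands [13, Lemma 4.4.3]. So one of the two spaces $G\times^{P_\pm}Y_\pm$ parametrizes a point $V\in R_{i,k}$ together with a subsheaf $A$ such that $(A,V/A)$ is of type $(i,k)$. Over $R_{i,k}$, every subsheaf with the Chern character of $A$ is saturated. This space is therefore the relative Quot scheme in the proof of Lemma 3.1(iii), and it is proper over $R_{i,k}$. Its map to $R_{i,k}$ is injective by Lemma 3.1(ii), and unramified because $\operatorname{Hom}(A,B)=0$. It is thus a closed immersion with image $\mathcal A_{i,k}$. The same argument applies to $\mathcal B_{i,k}$.

At $V=A\oplus B$, the normal space to the $G$-orbit is the traceless part of $\operatorname{Ext}^1(V,V)$. Its summands of nonzero weight are $\operatorname{Ext}^1(A,B)$ and $\operatorname{Ext}^1(B,A)$, and their weights are $\pm1$. The first is the normal space to $\mathcal A_{i,k}$ and the second is the normal space to $\mathcal B_{i,k}$. The groups $\operatorname{Hom}$ and $\operatorname{Ext}^2$ between $A$ and $B$ vanish in both directions. By Riemann–Roch,
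$$\eta(\mathcal B_{i,k})-\eta(\mathcal A_{i,k})=\chi(A,B)-\chi(B,A)=\zeta_i\cdot K_X.\qquad\square$$

For a rational surface and a wall defined by a single class, the following is the theorem of [1].

**Theorem 3.3.** *Suppose that $\zeta_1\cdot K_X\ge0$. Then $\mathfrak M_-$ decomposes into $\mathfrak M_+$ and $\zeta_i\cdot K_X$ copies of $H_{i,k}$, for $1\le i\le n$ and $0\le k\le\ell_i$. In particular, if $\zeta_1\cdot K_X=0$, then $D(\mathfrak M_-)\cong D(\mathfrak M_+)$.*

*Proof.* By construction,
$$R_{i,k}-\mathcal A_{i,k}=R_{i,k-1}-\mathcal B_{i,k-1}\qquad(k>0),$$
$$R_{i,0}-\mathcal A_{i,0}=R_{i+1,\ell_{i+1}}-\mathcal B_{i+1,\ell_{i+1}}\qquad(i<n).$$
By Lemma 3.1(i), $R_{1,\ell_1}-\mathcal B_{1,\ell_1}$ is a principal $G$-bundle over $\mathfrak M_-$, and $R_{n,0}-\mathcal A_{n,0}$ is a principal $G$-bundle over $\mathfrak M_+$. Now apply Theorem 2.2 and Lemma 3.2 to each $R_{i,k}$ in turn. $\square$

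## 4. Contracting an exceptional curve.

Let $\pi:X\to X'$ be the blowup of a point $x$, with exceptional curve $E$. Let $\Delta'$ be the line bundle on $X'$ which agrees with $\Delta$ away from $x$. Let $H$ be an ample divisor on $X'$ such that $K_{X'}\cdot H<0$ and $\Delta'\cdot H$ is odd. Then $H$ lies on no wall of type $(\Delta',n)$, for any $n$. Put $\mathfrak M(n)=\mathfrak M_H(\Delta',n)$.

Choose a universal sheaf on $X'\times\mathfrak M(n)$ and a locally free resolution of it of length one. Restricting the resolution to $\{x\}\times\mathfrak M(n)$ gives a map $\varphi$ of vector bundles on $\mathfrak M(n)$. Put
$$\mathcal G_n=\operatorname{coker}\varphi,\qquad\mathcal H_n=\operatorname{coker}\varphi^\vee,\qquad Q(n,d)=\operatorname{Quot}(\mathcal G_n,d).$$
Thus $Q(n,d)$ parametrizes inclusions $U'\subset U$ with $U\in\mathfrak M(n)$ and $U/U'\cong\mathbb C_x^{\,d}$. In particular $Q(n,0)=\mathfrak M(n)$.

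**Lemma 4.1.** *The map $\varphi$ is injective, so that $\mathcal G_n$ has rank two and $\mathcal H_n=\mathcal Ext^1(\mathcal G_n,\mathcal O)$. The schemes $\operatorname{Quot}(\mathcal G_n,d)$ and $\operatorname{Quot}(\mathcal H_n,e)$ are empty or smooth of the expected dimension. Moreover*
$$\operatorname{Quot}(\mathcal H_n,e)\cong Q(n-e,e).$$

*Proof.* Let $U\in\mathfrak M(n)$, and let $0\to\mathcal O_x^{\,j}\to\mathcal O_x^{\,j+2}\to U_x\to0$ be a minimal resolution of the stalk at $x$. Near $U$, the map $\varphi$ is the direct sum of an isomorphism and a $(j+2)\times j$ matrix $\psi$ vanishing at $U$. Up to sign, the differential of $\psi$ at $U$ is the composite
$$\operatorname{Ext}^1(U,U)_0\to\operatorname{Ext}^1_{\mathcal O_x}(U_x,U_x)\to\operatorname{Ext}^1_{\mathcal O_x}(U_x,U\otimes\mathbb C_x)=\operatorname{Hom}(\mathbb C^j,\mathbb C^{j+2}).$$

The second map is onto because $U_x$ has projective dimension at most one. For the first, note that
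$$H^2(\mathcal Hom(U,U))=H^2(\mathcal End(U^{\vee\vee}))=0$$
by Lemma 2.1(i). So $\operatorname{Ext}^1(U,U)$ maps onto $H^0(\mathcal Ext^1(U,U))$. The summand $H^1(\mathcal O_{X'})$ maps to zero, so the traceless part already maps onto it.

Hence $\psi$ is a smooth morphism to the space of matrices near $U$, and in particular $\varphi$ is injective. Over the space of matrices, the two kinds of Quot scheme are vector bundles over Grassmannians, of the expected dimension. Our Quot schemes are locally their pullbacks under $\psi$.

The group $\operatorname{Ext}^1(\mathbb C_x,U)$ is the kernel of $\varphi$ at $U$, and this identification is compatible with base change. So a point of $\operatorname{Quot}(\mathcal H_n,e)$ is a sheaf $U$ together with a subspace of $\operatorname{Ext}^1(\mathbb C_x,U)$ of dimension $e$. Equivalently, it is an inclusion of $U$ in a torsion free sheaf with quotient $\mathbb C_x^{\,e}$. The larger sheaf is $\mu$-stable, since it has the same double dual as $U$. The universal extension thus defines a bijective morphism $\operatorname{Quot}(\mathcal H_n,e)\to Q(n-e,e)$. Both schemes are smooth and projective, so it is an isomorphism. $\square$

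The link with $X$ is the following result of Nakajima and Yoshioka. It combines their identification of $m$-stable sheaves with stable torsion free sheaves for large $m$, and their description of the moduli of $m$-stable sheaves as a Quot scheme.

**Theorem 4.2** ([20, §§3–4]; see also [18]). *Let $\varepsilon>0$ be sufficiently small and $m$ sufficiently large. Then*
$$V\longmapsto\big(\pi_*V(-(m+1)E)\subset\pi_*V(-mE)\big)$$
*defines an isomorphism $\mathfrak M_{\pi^*H-\varepsilon E}(\Delta,c)\cong Q(n,d)$, where $d=\Delta\cdot E+2m+2$ and $n=c_2(\pi_*V(-mE))$.*

The next argument follows [18].

**Proposition 4.3.** *For small $\varepsilon>0$, the space $\mathfrak M_{\pi^*H-\varepsilon E}(\Delta,c)$ decomposes into finitely many spaces $\mathfrak M(n)$, each with $4n-\Delta'^2\le4c-\Delta^2$.*

*Proof.* We may assume that the space is nonempty, and we identify it with some $Q(n,d)$ by Theorem 4.2. Put
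$$\delta(n,d)=4n-\Delta'^2+d(2-d).$$
Comparing dimensions shows that the initial value of $\delta$ is $4c-\Delta^2$.

Suppose that $d\ge1$. By Theorem 2.3 and Lemma 4.1, $Q(n,d)$ decomposes into copies of the spaces $Q(n-e,e)$ with $\max(0,d-2)\le e\le d$. For these values of $e$,
$$\delta(n-e,e)-\delta(n,d)=(d-1)^2-(e+1)^2\le0.$$
Repeat this step on every piece with $e\ge1$. For such a piece the first index has strictly decreased. Since $\mathfrak M(n)$ is empty for $4n<\Delta'^2$ by Bogomolov's inequality, the process stops. What remains are spaces $Q(n,0)=\mathfrak M(n)$ with $\delta(n,0)\le 4c-\Delta^2$. $\square$

## 5. The decomposition along the canonical ray.

For a real ample class $L$, write $L_t=L+tK_X$.

**Definition 5.1.** The class $L$ is *general* if no nonzero element of $\operatorname{NS}(X)$ is orthogonal to both $L$ and $K_X$.

The general classes form the complement of countably many hyperplanes, so they are dense. If $L$ is general, then for each $t$ the elements of $\operatorname{NS}(X)$ orthogonal to $L_t$ form a group of rank at most one. Indeed, a group of rank two would contain a nonzero element orthogonal to $K_X$, and hence to $L$.

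**Lemma 5.2.** *Let $L$ be general and ample, with $K_X\cdot L<0$. Let $t_1$ be the supremum of those $t$ for which $L_t$ is ample. Then $t_1$ is finite, and $K_X\cdot L_t<0$ for $0\le t<t_1$. Moreover one of the following holds:*

(a) *$X=\mathbb P^2$.*

(b) *$X$ is geometrically ruled with fiber $f$, and $L_{t_1}=af$ with $a>0$.*

(c) *$L_{t_1}=\pi^*L'$, where $\pi:X\to X'$ contracts one exceptional curve $E$. The class $L'$ is general and ample, it satisfies $K_{X'}\cdot L'<0$, and it is orthogonal to no nonzero element of $\operatorname{NS}(X')$.*

*Proof.* We have $L_t\cdot L<0$ for large $t$, so $t_1$ is finite. By Kleiman's criterion, $L_{t_1}$ vanishes on a nonzero face of $\overline{\operatorname{NE}}(X)$. On this face $K_X$ agrees with $-L/t_1$. By the cone theorem, the face is spanned by finitely many $K_X$-negative extremal curves. Since $L$ is general, it is a single ray. The classification of extremal rays on a surface [15, Theorem 1.28] gives the three cases.

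In case (b), $L_{t_1}$ is nef and orthogonal to $f$, so it is a nonnegative multiple of $f$. It is nonzero because a general class is not proportional to $K_X$.

In case (c), $L'$ is positive on $\overline{\operatorname{NE}}(X')-\{0\}$, so it is ample. Suppose that $\xi\in\operatorname{NS}(X')$ is orthogonal to $L'$. Then $\pi^*\xi$ and $E$ are both orthogonal to $L_{t_1}$, which forces $\xi=0$. In particular $L'$ is general.

It remains to check the inequalities. If $K_X^2\le0$, then $K_X\cdot L_t\le K_X\cdot L<0$ for all $t\ge0$, and $K_{X'}\cdot L'=K_X\cdot L_{t_1}$. If $K_X^2>0$, then $X$ is rational, and $-K_X$ and $-K_{X'}$ are effective by Riemann–Roch. So the canonical class is negative on every ample class of either surface. $\square$

In case (c) we apply the lemma again to $(X',L')$, and so on. This gives a sequence of contractions
$$X=X_0\to X_1\to\dots\to X_s=Y$$
which ends in case (a) or (b). We call $Y$ the *final surface* of $(X,L)$, and write $\Delta_Y$ for the image of $\Delta$ on it.

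Define $\mathfrak M^Y(n)$ as follows. In case (a) it is the moduli space on $\mathbb P^2$ with invariants $(\Delta_Y,n)$. In case (b) it is the moduli space with these invariants for ample classes close to the ray of $f$. This makes sense because there are only finitely many walls. Indeed, if $\sigma$ is a section and $\zeta=u\sigma+vf$, then $\zeta^2=u(u\sigma^2+2v)$, and each nonzero value is taken finitely often.

**Theorem 5.3.** *Let $L$ be a general ample class with $K_X\cdot L<0$, lying on no wall of type $(\Delta,c)$. Suppose that $\Delta_Y$ is odd. Then $\mathfrak M_L(\Delta,c)$ decomposes into finitely many varieties of the forms*
$$\operatorname{Pic}^0X\times\operatorname{Hilb}^aX_j\times\operatorname{Hilb}^bX_j\quad(0\le j\le s)\qquad\text{and}\qquad\mathfrak M^Y(n).$$

*Proof.* The image of $\Delta$ on each $X_j$ is odd. We use induction on $s$. In case (a) there is nothing to prove.

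In cases (b) and (c), the path $L_t$, $0\le t<t_1$, meets finitely many walls. In case (c) this holds because the closed segment lies in the positive cone. Since $L$ is general, the path meets one wall at a time. Let $\zeta$ define such a wall, with its sign chosen so that $\zeta\cdot L_t$ passes from negative to positive. Then
$$\zeta\cdot K_X=\frac{d}{dt}(\zeta\cdot L_t)>0.$$
A rational point of the wall close to the crossing point is ample, lies on no other wall, and has negative intersection with $K_X$. So Theorem 3.3 applies. It follows that, for $t$ just below $t_1$, the space $\mathfrak M_L(\Delta,c)$ decomposes into $\mathfrak M_{L_t}(\Delta,c)$ and varieties $\operatorname{Pic}^0X\times\operatorname{Hilb}^aX\times\operatorname{Hilb}^bX$. This settles case (b).

In case (c), the only integral classes orthogonal to $\pi^*L'$ are the multiples of $E$. None of them is congruent to $\Delta$ modulo $2$, because $\Delta'$ is odd. So $\pi^*L'$ lies in a chamber $\mathcal C$ of the positive cone. This chamber contains $L_t$ for $t$ near $t_1$.

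Choose a divisor $D$ on $X'$ with $\Delta'\cdot D$ odd. Put $H=2A+D$, where $A$ is an integral class close to a large multiple of $L'$. Then $\Delta'\cdot H$ is odd, and the ray of $H$ is as close as we like to that of $L'$. We may therefore assume the following:

- $H$ is ample and $K_{X'}\cdot H<0$;
- $\pi^*H\in\mathcal C$;
- $H$ and $L'$ lie in the same chamber of type $(\Delta',n)$ whenever $4n-\Delta'^2\le4c-\Delta^2$.

Then $\mathfrak M_{L_t}(\Delta,c)=\mathfrak M_{\pi^*H-\varepsilon E}(\Delta,c)$ for small $\varepsilon$. By Proposition 4.3, this space decomposes into finitely many spaces $\mathfrak M_{L'}(\Delta',n)$. The inductive hypothesis applies to each of them. $\square$

We next identify the final surface when $L$ is adapted to a ruling. Put $\tau=(L\cdot f)/2$. Since $K_X\cdot f=-2$, we have $L_\tau\cdot f=0$. By definition, $L$ is adapted exactly when $L_\tau$ is pseudoeffective.

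**Lemma 5.4.** *Let $L$ be ample and adapted to a ruling, with $K_X\cdot L<0$.*

(i) *$L$ is a limit of general classes adapted to the same ruling.*

(ii) *If $L$ is general, then all the contracted curves lie in fibers, and the sequence ends in case* (b) *with the given ruling.*

*Proof.* (i) The real vector space $f^\perp$ is spanned by $f$ and the components of the reducible fibers. The class $f$ is a combination of all these generators with positive coefficients. So every class in a neighborhood of $f$ in $f^\perp$ is pseudoeffective. The map $L\mapsto L_\tau$ is linear, takes values in $f^\perp$, and sends $L+\varepsilon f$ to $L_\tau+\varepsilon f$. Hence, for each $\varepsilon>0$, all classes near $L+\varepsilon f$ are adapted. Some of them are general.

(ii) We first show that $L_\tau\cdot C\ge0$ for every irreducible curve $C$ with $C\cdot f>0$. Write $L_\tau=aC+P$, where $a\ge0$ and $P$ is pseudoeffective with $P\cdot C\ge0$. This is possible for any pseudoeffective class. Intersecting with the nef class $f$ gives $a=0$, which proves the claim.

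Since $L_t\cdot f<0$ for $t>\tau$, we have $t_1\le\tau$. Let $C$ be the extremal curve orthogonal to $L_{t_1}$. If $t_1=\tau$, then $C$ is proportional to $f$, because $L$ is general. We are then in case (b) with the given ruling.

Suppose that $t_1<\tau$. Then
$$L_{t_1}=(1-t_1/\tau)L+(t_1/\tau)L_\tau$$
is positive on $f$ and on every curve not contained in a fiber. So $C$ is a component of a reducible fiber, and we are in case (c). The ruling descends to $X'$. The class $L'$ is adapted to it, because
$$L'+\tfrac12(L'\cdot f)K_{X'}=\pi_*L_\tau .$$
We conclude by induction on the Picard number. $\square$

**Theorem 5.5.** *Let $L$ be an ample class with $K_X\cdot L<0$, lying on no wall of type $(\Delta,c)$. Suppose that $X$ has a ruling with $\Delta\cdot f$ odd. If $X$ is rational, suppose also that $L$ is adapted to this ruling. Then $\mathfrak M_L(\Delta,c)$ decomposes into finitely many varieties*
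$$\operatorname{Pic}^0X\times\operatorname{Hilb}^aX'\times\operatorname{Hilb}^bX',$$
*where each $X'$ is $X$ or a blowdown of $X$. If $X$ is rational, then $\mathfrak M_L(\Delta,c)$ has a full exceptional collection.*

*Proof.* We may replace $L$ by a nearby general class, using Lemma 5.4(i) in the rational case. The sequence of contractions then ends in case (b) with the given ruling. For rational $X$ this is Lemma 5.4(ii). For irrational $X$ it holds because every rational curve lies in a fiber. In particular $\Delta_Y\cdot f$ is odd, so Theorem 5.3 applies.

We claim that every $\mathfrak M^Y(n)$ is empty. Let $V$ be a torsion free sheaf of rank two on $Y$ with determinant $\Delta_Y$. Its restriction to the generic fiber has odd degree, so it is a sum of two line bundles of different degrees. The larger one extends to a subsheaf $A\subset V$ with $(2c_1(A)-\Delta_Y)\cdot f>0$. This subsheaf destabilizes $V$ for all ample classes close enough to the ray of $f$, which proves the claim.

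The last assertion now follows from Theorem 2.4. $\square$

**Corollary 5.6.** *Let $L$ be an ample class lying on no wall of type $(\Delta,c)$. Then $\mathfrak M_L(\Delta,c)$ has a full exceptional collection in each of the following cases:*

(i) *$X=\mathbb F_e$ with $e\ge2$, and $\Delta\cdot f$ is odd.*

(ii) *$X=\mathbb P^1\times\mathbb P^1$, and both degrees of $\Delta$ are odd.*

(iii) *$X$ is a del Pezzo surface, $\Delta\not\equiv0,K_X\pmod2$, and the closure of the chamber of $L$ contains $-K_X$.*

*Proof.* In each case $-K_X$ is effective, so $K_X\cdot L<0$.

In (i), let $\sigma$ be the negative section. Then $L_\tau=af$ with $a=L\cdot\sigma+\tau(e-2)>0$, so $L$ is adapted. In (ii), $L$ is adapted to a ruling on whose fiber it has the smaller degree.

For (iii), we first find a ruling with $\Delta\cdot f$ odd. The hypothesis on $\Delta$ excludes $\mathbb P^2$, and the case of $\mathbb P^1\times\mathbb P^1$ is clear. Otherwise $X$ is a blowup of $\mathbb P^2$, with hyperplane class $h$ and exceptional curves $E_j$. Each $h-E_j$ is the fiber class of a ruling. If $\Delta$ had even degree on all of them, it would be congruent to $0$ or to $h+\sum E_j\equiv K_X$.

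The class $-K_X+\varepsilon f$ is ample and adapted to this ruling. By local finiteness, some convex neighborhood of $-K_X$ in the ample cone meets only walls passing through $-K_X$. The proof of Lemma 5.4(i) gives a nonempty open set of adapted classes in this neighborhood. So Theorem 5.5 applies to at least one chamber meeting the neighborhood. Any two such chambers are joined by a segment in the neighborhood which crosses one wall at a time. These walls have $\zeta\cdot K_X=0$. By Theorem 3.3, the corresponding moduli spaces all have equivalent derived categories. $\square$

**Remark 5.7.** Let $X$ be a Hirzebruch surface in Theorem 5.5, and define $e_n$ by $\sum e_nq^n=\prod_{n\ge1}(1-q^n)^{-8}$. The collection then has length
$$\sum_\zeta(\zeta\cdot K_X)\,e_{\ell_\zeta},$$
where $\zeta$ runs over the classes of type $(\Delta,c)$ with $\zeta\cdot L<0<\zeta\cdot f$. This is the wall-crossing formula for the Euler characteristic, as in [10], and here every term is positive. For example, take $X=\mathbb P^1\times\mathbb P^1$, $\Delta=(1,1)$, $c=2$ and $L$ near $-K_X$. The moduli space is a threefold. Only one class contributes, and it has $\ell_\zeta=0$ and $\zeta\cdot K_X=4$. So the collection has four objects.

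## 6. The case of toric surfaces.

Theorem 5.3 leaves undecomposed the moduli spaces on $\mathbb P^2$, and those of even fiber degree on the surfaces $\mathbb F_e$. Changing the polarization gives nothing more for them. We use the torus action instead.

Let $\mathbb G_m$ act on a smooth projective variety $M$. For each component $F$ of the fixed locus, let $\kappa_F$ be the sum of the weights on the tangent space of $M$ at a point of $F$. Let $\mu_k\subset\mathbb G_m$ be the group of $k^{\text{th}}$ roots of unity.

**Lemma 6.1.** *Let $k$ be a positive integer with $k+\kappa_F\ge0$ for all $F$. Then $[M/\mu_k]$ decomposes into $k+\kappa_F$ copies of each fixed component $F$.*

*Proof.* Order the fixed components $F_1,\dots,F_s$ by the weight of an ample linearized line bundle. Let $M_i^+$ be the set of points whose limit as $t\to0$ lies in $F_i$. Let $M_i^-$ be the set of points whose limit as $t\to\infty$ lies in $F_i$. By [4], the direction of the ordering can be chosen so that the following hold:

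- $M_i^+\cap M_j^-=\emptyset$ for $j<i$;
- the sets $\bigcup_{j\ge i}M_j^+$ and $\bigcup_{j\le i}M_j^-$ are closed.

Let $\mathbb G_m$ act on $R=M\times\mathbb A^1$, with weight $k$ on the second factor. The fixed components are the $F_i\times\{0\}$. Their attracting and repelling sets are $R_i^+=M_i^+\times\mathbb A^1$ and $R_i^-=M_i^-\times\{0\}$. Put
$$U_i=R-\bigcup_{j<i}R_j^--\bigcup_{j>i}R_j^+ .$$
This set is open, and it contains $R_i^+$ and $R_i^-$ as closed subvarieties. They form an elementary wall for $G=\mathbb G_m$. The normal bundle of $R_i^-$ carries the positive weights along $F_i\times\{0\}$, and that of $R_i^+$ carries the negative weights. Hence
$$\eta(R_i^-)-\eta(R_i^+)=k+\kappa_{F_i}.$$

Now $U_i-R_i^+=U_{i-1}-R_{i-1}^-$ for $i>1$, and $U_1-R_1^+$ is empty. At the other end, $U_s-R_s^-=M\times(\mathbb A^1-\{0\})$, whose quotient stack is $[M/\mu_k]$. The lemma follows from Theorem 2.2. $\square$

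For positive weights $w=(w_1,\dots,w_N)$, let $P_w$ be the GIT quotient of $(\mathbb P^1)^N$ by $PGL_2$. A configuration is semistable when no point of $\mathbb P^1$ carries more than half of the total weight. The next lemma is known (see [2]), and we include the short proof.

**Lemma 6.2.** *If every semistable configuration is stable, then $P_w$ has a full exceptional collection.*

*Proof.* For $N\le2$ the space is empty. We use induction on $N$. A small change of $w$ does not affect $P_w$, so we may take $w$ generic, with smallest entry $w_N$. Consider the weights $w_j-t$ for $0\le t<w_N$.

The quotient changes when a subset $I$ and its complement $J$ have the same total weight. For generic $w$ this happens for one partition at a time, and only when $|I|\ne|J|$, say $|I|>|J|$. Just before that time, the locus $S_I$ where the points of $I$ coincide is unstable. Just after it, the locus $S_J$ is unstable instead.

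In the semistable locus at that time, $S_I$ and $S_J$ form an elementary wall. Here $Z$ is the single configuration with $I$ at $0$ and $J$ at $\infty$. We have $\eta(S_I)=|I|-1$ and $\eta(S_J)=|J|-1$. By Theorem 2.2, the earlier quotient decomposes into the later one and $|I|-|J|$ points.

For $t$ close to $w_N$, forgetting the last point makes the quotient a $\mathbb P^1$-bundle over a quotient of the same kind with $N-1$ points. Any other marked point gives a section, so this is the projectivization of a vector bundle. We conclude by Orlov's projective bundle formula [21] and the inductive hypothesis. $\square$

**Theorem 6.3.** *Let $X$ be a smooth projective toric surface with torus $T$, and let $L$ be an ample divisor. Suppose that every Gieseker $L$-semistable sheaf with invariants $(\Delta,c)$ is stable, and put $\mathfrak M=\mathfrak M_L(\Delta,c)$. Let $\mathbb G_m\subset T$ be a subgroup with the same fixed locus on $\mathfrak M$ as $T$. Then $[\mathfrak M/\mu_k]$ has a full exceptional collection for all sufficiently large $k$.*

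*Proof.* Since $-K_X$ is effective, $\mathfrak M$ is smooth and projective by Lemma 2.1(i). By Lemma 6.1, it suffices to show that each component of $\mathfrak M^T$ has a full exceptional collection.

We use Kool's description of the fixed locus [16]. It is a disjoint union of quotients $\mathcal N^{s}/SL_2$. Each $\mathcal N$ is the closed subscheme of a product of Grassmannians of $\mathbb C^2$ defined by inclusion relations among the subspaces. Its points correspond to $T$-equivariant torsion free sheaves with the given invariants. It has an ample linearization for which GIT stability and semistability agree with Gieseker stability and semistability.

The only Grassmannian of $\mathbb C^2$ which is not a point is $\mathbb P^1$, and an inclusion between two lines is an equality. So each nonempty $\mathcal N$ is a product of copies of $\mathbb P^1$. By our hypothesis it has no strictly semistable points. Each component of $\mathfrak M^T$ is therefore a variety $P_w$ as in Lemma 6.2. $\square$
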